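\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sour}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\SP}[1]{\langle #1\rangle}

\begin{document}

\title{IM 2-forms and tangent lifts of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bursztyn, Cabrera and Ortiz that
characterizes IM 2-forms by morphisms from tangent to cotangent Lie
algebroids. The two identities behind the proof also integrate IM 2-forms
directly, by parallel transport.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of
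\cite{BCO}, which relates two infinitesimal descriptions of multiplicative
2-forms on Lie groupoids.

Fix a Lie algebroid $A\to M$ with anchor $\rho$, and a closed 3-form $\phi$ on
$M$. Following \cite{BCWZ}, a vector bundle map $\sigma:A\to T^*M$ is an
\emph{IM 2-form relative to $\phi$} if, for all $u,v\in\Gamma(A)$,
\begin{align}
\SP{\sigma(u),\rho(v)}&=-\SP{\sigma(v),\rho(u)},\label{IM1}\\
\sigma([u,v])&=\Lie_{\rho(u)}\sigma(v)-i_{\rho(v)}\dd\sigma(u)
+i_{\rho(v)}i_{\rho(u)}\phi.\label{IM2}
\end{align}
Whether or not these conditions hold, $\sigma$ defines a 2-form on the manifold
$A$,
\begin{equation}\label{Lambda}
\Lambda=-(\sigma^*\omega_{can}+\rho^*\tau(\phi));
\end{equation}
the notation is explained below. The theorem of \cite{BCO} says that $\sigma$
is an IM 2-form exactly when $\Lambda^\sharp:TA\to T^*A$, $U\mapsto i_U\Lambda$,
is a Lie algebroid morphism.

The original proof uses the structure functions of $A$ to test anchors on two
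kinds of sections (linear and core) and brackets on three kinds of pairs.
Bursztyn and Cabrera \cite{BC} shortened the computation, and extended it to
all degrees, by replacing $\Lambda^\sharp$ with a cocycle on $TA\oplus_A TA$;
they too work with structure functions and both kinds of sections. Drummond,
Jotz Lean and Ortiz \cite{DJO} treat the question through representations up
to homotopy, and Meinrenken and Pike \cite{MP} describe IM forms through the
Weil algebra of a double Lie algebroid.

Our argument starts from the definitions and rests on a single formula. If
$Du=u^*\Lambda$ is the pullback of $\Lambda$ by a section $u$, and $\ell_u$ is
the linear function on $A^*$ given by $u$, then under the usual identification
$T^*A\cong T^*A^*$,
\[
\Lambda^\sharp(Tu)=\dd\ell_u-\tau(Du).
\]
The sections $Tu$ span $TA$ over a dense subset of $TM$, so no others need to
be tested. Both terms on the right are natural, and their anchors and brackets
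can be read off. The anchor condition turns out to be \eqref{IM2}, and the
bracket condition follows from its exterior derivative. Thus two short checks
replace five, with no core sections, structure functions, connections or
auxiliary algebroids.

Several ingredients are known. The operator $D$ and the identities \eqref{A},
\eqref{B} below are those of the Spencer operators of \cite{CSS} (cf.\
\cite{AC}), and the description $Du=u^*\Lambda$ is found in \cite{CSS,CMS}.
That linear sections generate away from the zero section is noted in
\cite{ETV}. Our two checks are intrinsic versions of the two cases in
\cite{BCO} that involve only linear sections. What we contribute is the
observation that the formula above reduces the whole proof to a few lines of
Cartan calculus.

In \cite{BCO} the theorem is used to reprove the integration of IM 2-forms,
first obtained in \cite{BCWZ} with path spaces. Other proofs use the Van Est
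map \cite{AC}, cocycles on larger groupoids \cite{BC,CSS,BD}, or an action of
the jet groupoid \cite{LM}. We recover this application as well: \eqref{A} and
\eqref{B} say that a certain connection along the source fibres exists and is
flat, and the multiplicative form is a parallel section.

Section~\ref{sec:tancot} collects the definitions. Section~\ref{sec:main}
proves the theorem, and Section~\ref{sec:int} treats integration.

\subsection{Notation and conventions}
We abbreviate $\Lie_{\rho(u)}$ and $i_{\rho(u)}$ to $\Lie_u$ and $i_u$, so that
$[\Lie_u,i_v]=i_{[u,v]}$. Local coordinates $(x^j)$ on $M$ and a local frame
$(e_a)$ of $A$ give coordinates $(x^j,y^a)$ on $A$ and $(x^j,\xi_a)$ on $A^*$.
Repeated indices are summed, and pullbacks by vector bundle projections are
left implicit. On $T^*M$ we take $\omega_{can}=-\dd(p_j\,\dd x^j)$. For
$\beta\in\Omega^k(M)$, $k\geq1$, the form $\tau(\beta)\in\Omega^{k-1}(TM)$ has
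the value $i_X\beta$ at the point $X\in TM$. The map $\tau$ is injective.

\section{Tangent and cotangent algebroids}\label{sec:tancot}

The definitions in this section are standard \cite{Mac,MX}, and the conventions
are those of \cite{BCO}.

\subsection{Morphisms}\label{subsec:mor}
Let $\Psi:B\to C$ be a vector bundle map between Lie algebroids, covering a map
$\psi$. It is a \textbf{morphism} if $\rho_C\circ\Psi=T\psi\circ\rho_B$ and
\begin{equation}\label{mor}
\Psi[U,V]=f_ig_k\,[\alpha_i,\beta_k]+(\rho_B(U)g_k)\,\beta_k
-(\rho_B(V)f_i)\,\alpha_i
\end{equation}
whenever $U,V\in\Gamma(B)$ and, locally, $\Psi U=f_i\alpha_i$ and
$\Psi V=g_k\beta_k$. Here $f_i,g_k$ are functions on the base of $B$, and
$\alpha_i,\beta_k$ are sections of $C$, evaluated along $\psi$.

If $\Psi$ preserves anchors, the right side of \eqref{mor} does not depend on
the chosen expansions \cite[Sec.~4.3]{Mac}. The difference of the two sides is
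then a tensor: it is skew, and replacing $U$ by $hU$ multiplies each side by
$h$ and adds the same term $-(\rho_B(V)h)\Psi U$ to both.

\subsection{The tangent algebroid}
Each $u\in\Gamma(A)$ gives a section $Tu$ of $TA\to TM$. In the
\textbf{tangent algebroid}, $[Tu,Tv]=T[u,v]$, and the anchor of $Tu$ is the
complete lift $\tilde u$ of $\rho(u)$, that is, the vector field on $TM$ whose
flow is the differential of the flow of $\rho(u)$. Since $\tau$ commutes with
diffeomorphisms,
\begin{equation}\label{nat}
\Lie_{\tilde u}\,\tau(\beta)=\tau(\Lie_u\beta).
\end{equation}

\subsection{The cotangent algebroid}
The manifold $A^*$ has the Poisson bracket determined by
\[
\{\ell_u,\ell_v\}=\ell_{[u,v]},\qquad \{\ell_u,f\}=\Lie_uf,\qquad\{f,g\}=0,
\]
for $f,g\in C^\infty(M)$. Hence $T^*A^*\to A^*$ is a Lie algebroid, in which
$[\dd F,\dd G]=\dd\{F,G\}$ and the anchor of $\dd F$ is $\{F,\cdot\}$. The
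\textbf{cotangent algebroid} $T^*A\to A^*$ is obtained by transporting this
structure along the canonical diffeomorphism $R:T^*A^*\to T^*A$,
\begin{equation}\label{R}
R\big((y^a\dd\xi_a-p_j\dd x^j)|_{(x,\xi)}\big)
=(\xi_a\dd y^a+p_j\dd x^j)|_{(x,y)}.
\end{equation}

\section{Linear 2-forms and algebroid morphisms}\label{sec:main}

\subsection{Pullbacks by sections}
Let $\sigma:A\to T^*M$ be a vector bundle map over the identity, and set
\[
Du=\dd\sigma(u)-i_u\phi\in\Omega^2(M),\qquad u\in\Gamma(A).
\]
In coordinates, \eqref{Lambda} reads
\begin{equation}\label{local}
\Lambda=\dd\big(y^a\sigma(e_a)\big)-y^a\,i_{e_a}\phi
=\dd y^a\wedge\sigma(e_a)+y^aDe_a .
\end{equation}
The first expression shows that $u^*\Lambda=Du$. The second shows that
$\Lambda^\sharp$ is a vector bundle map from $TA\to TM$ to $T^*A\to A^*$,
covering $\lambda=-\sigma^t:TM\to A^*$. Consider the identities
\begin{align}
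\sigma([u,v])&=\Lie_u\sigma(v)-i_vDu,\tag{A}\label{A}\\
D[u,v]&=\Lie_uDv-\Lie_vDu,\tag{B}\label{B}
\end{align}
for all $u,v\in\Gamma(A)$. The first is just \eqref{IM2}.

\begin{lemma}\label{lem:A}
Identity \eqref{A} implies both \eqref{IM1} and \eqref{B}.
\end{lemma}

\begin{proof}
For $v=u$, \eqref{A} says that $h=\SP{\sigma(u),\rho(u)}$ satisfies $\dd h=0$.
Replacing $u$ by $fu$ gives $h\,\dd(f^2)=0$ for every function $f$, so $h=0$
(if $\dim M=0$, this holds because $\rho=0$). Polarizing gives \eqref{IM1}.

Since $\dd\phi=0$, we have $\dd Du=-\Lie_u\phi$. Applying $\dd$ to \eqref{A}
therefore gives
\[
\dd\sigma([u,v])=\Lie_u(Dv+i_v\phi)-\Lie_vDu-i_v\Lie_u\phi
=\Lie_uDv-\Lie_vDu+i_{[u,v]}\phi,
\]
which is \eqref{B}.
\end{proof}

\subsection{The morphism theorem}

\begin{theorem}[\cite{BCO}]\label{thm:main}
Let $A\to M$ be a Lie algebroid, $\phi\in\Omega^3(M)$ a closed form,
$\sigma:A\to T^*M$ a vector bundle map over the identity, and $\Lambda$ the
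2-form \eqref{Lambda}. Then $\Lambda^\sharp:TA\to T^*A$ is a Lie algebroid
morphism if and only if $\sigma$ satisfies \eqref{IM1} and \eqref{IM2}.
\end{theorem}

\begin{proof}
Put $\Psi=R^{-1}\circ\Lambda^\sharp$. By Lemma~\ref{lem:A}, it suffices to show
that $\Psi$ is a morphism if and only if \eqref{A} and \eqref{B} hold. If $M$
is a point, both statements are true: $A=\mathfrak g$ is a Lie algebra,
$\sigma=0$, and $\Psi$ is the projection of $\mathfrak g\ltimes\mathfrak g$
onto the isotropy algebra $T_0^*\mathfrak g^*=\mathfrak g$.

So let $\dim M>0$. Every element of $TA$ over a nonzero $X\in T_xM$ has the
form $Tu(X)$, because the components $u^a(x)$ and their derivatives $Xu^a$ can
be prescribed freely. Such $X$ are dense in $TM$. By Section~\ref{subsec:mor}
and continuity, it is enough to test first the anchor condition, and then
\eqref{mor}, on the sections $Tu$.

\smallskip
\noindent\emph{The image of $Tu$.}
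Let $\zeta=\xi_a\dd y^a+p_j\dd x^j$ be a covector at $u(x)$. Since
$\ell_u=u^a\xi_a$ and $u^*\zeta=\xi_a\dd u^a+p_j\dd x^j$, formula \eqref{R}
says that $R^{-1}\zeta=\dd\ell_u-u^*\zeta$. For $\zeta=\Lambda^\sharp(Tu(X))$
we have $u^*\zeta=i_X(u^*\Lambda)=i_XDu$. Hence
\begin{equation}\label{key}
\Psi(Tu)=\dd\ell_u-\tau(Du).
\end{equation}
Here a 1-form $a_j\dd x^j$ on $TM$ is read as a section of $T^*A^*$ along
$\lambda$, which makes sense because $\lambda$ covers the identity of $M$.
Write $\tau(Du)=a_j\dd x^j$ and $\tau(Dv)=b_j\dd x^j$.

\smallskip
\noindent\emph{Anchors.}
We must compare $T\lambda(\tilde u)$ with the anchor
$\{\ell_u,\cdot\}-a_j\{x^j,\cdot\}$ of \eqref{key}. Both send
$f\in C^\infty(M)$ to $\Lie_uf$, so it remains to apply them to the functions
$\ell_v$. As $\ell_v\circ\lambda=-\tau(\sigma(v))$, the first gives
$-\tau(\Lie_u\sigma(v))$ by \eqref{nat}. The second gives
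\[
\ell_{[u,v]}\circ\lambda+a_j\,\Lie_vx^j=-\tau\big(\sigma([u,v])+i_vDu\big).
\]
Thus $\Psi$ preserves anchors if and only if \eqref{A} holds.

\smallskip
\noindent\emph{Brackets.}
Suppose that $\Psi$ preserves anchors, and take $U=Tu$, $V=Tv$ in \eqref{mor}.
We have $[\dd\ell_u,\dd\ell_v]=\dd\ell_{[u,v]}$,
$[\dd\ell_u,\dd x^j]=\Lie_u\dd x^j$ and $[\dd x^j,\dd x^k]=0$. By \eqref{key},
the right side of \eqref{mor} is therefore
\begin{align*}
&\dd\ell_{[u,v]}-\big(b_j\Lie_u\dd x^j+(\tilde ub_j)\,\dd x^j\big)
+\big(a_j\Lie_v\dd x^j+(\tilde va_j)\,\dd x^j\big)\\
&\qquad=\dd\ell_{[u,v]}-\Lie_{\tilde u}\tau(Dv)+\Lie_{\tilde v}\tau(Du)\\
&\qquad=\dd\ell_{[u,v]}-\tau(\Lie_uDv-\Lie_vDu),
\end{align*}
where the last step is \eqref{nat}. The left side is
$\Psi(T[u,v])=\dd\ell_{[u,v]}-\tau(D[u,v])$. Thus $\Psi$ preserves brackets if
and only if \eqref{B} holds.
\end{proof}

\begin{remark}
The form $\phi$ matters only in Lemma~\ref{lem:A}. The proof just given shows,
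for any linear 2-form $\Lambda$ covering $-\sigma^t$ and with $Du=u^*\Lambda$,
that $\Lambda^\sharp$ is a morphism if and only if \eqref{A} and \eqref{B}
hold; cf.\ \cite[Thm.~3.1]{BC}.
\end{remark}

\section{Application to integration}\label{sec:int}

Let $\G$ be a Lie groupoid over $M$, with source $\sour$, target $\tar$, unit
map $\epsilon$ and Lie algebroid $A=\ker(T\sour)|_M$. The right-invariant
vector fields $u^r$, $u\in\Gamma(A)$, span $\ker T\sour$, are $\tar$-related to
$\rho(u)$, and satisfy $[u^r,v^r]=[u,v]^r$. Let $m,p_1,p_2:\G^{(2)}\to\G$ be
the multiplication and the projections on the space of pairs $(g,h)$ with
$\sour(g)=\tar(h)$. A form $\omega\in\Omega^2(\G)$ is \textbf{multiplicative}
if $\delta\omega=m^*\omega-p_1^*\omega-p_2^*\omega$ vanishes, and
\textbf{relatively $\phi$-closed} if
$\gamma=\dd\omega-\sour^*\phi+\tar^*\phi$ vanishes. Define
$\sigma_\omega:A\to T^*M$ by $\sigma_\omega(u)=\epsilon^*i_{u^r}\omega$.

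The next lemma is a version of the characterization of multiplicative forms in
\cite{BD} (see also \cite{BCWZ}). We include its proof.

\begin{lemma}\label{lem:system}
Let $\G$ be $\sour$-connected, and let $\sigma:A\to T^*M$ be a vector bundle
map. A 2-form $\omega$ is multiplicative and relatively $\phi$-closed with
$\sigma_\omega=\sigma$ if and only if, for all $u\in\Gamma(A)$,
\begin{equation}\label{system}
\epsilon^*\omega=0,\qquad i_{u^r}\omega=\tar^*\sigma(u),\qquad
\Lie_{u^r}\omega=\tar^*Du.
\end{equation}
This system has at most one solution.
\end{lemma}

\begin{proof}
Take a submersion with connected fibres and a section. A form that is killed by
$i_W$ and $\Lie_W$, for a family of vector fields $W$ spanning the fibres, is
basic. It therefore vanishes if its pullback by the section does. Applied to
$\sour$ and $\epsilon$, this principle gives uniqueness.

The fibres of $p_2$ are connected and spanned by the fields $W=(u^r,0)$, which
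are $m$- and $p_1$-related to $u^r$. The map $e(h)=(\epsilon(\tar(h)),h)$ is a
section of $p_2$, with $m\circ e=\mathrm{id}$ and
$p_1\circ e=\epsilon\circ\tar$. Thus
\begin{gather*}
e^*\delta\omega=-\tar^*\epsilon^*\omega,\\
i_W\delta\omega=(m^*-p_1^*)\,i_{u^r}\omega,\qquad
\Lie_W\delta\omega=(m^*-p_1^*)\,\Lie_{u^r}\omega .
\end{gather*}
Moreover, if $i_{u^r}\omega=\tar^*\sigma(u)$, then Cartan's formula gives
\begin{equation}\label{gamma}
i_{u^r}\gamma=\Lie_{u^r}\omega-\tar^*Du.
\end{equation}

If $\delta\omega=0$, $\gamma=0$ and $\sigma_\omega=\sigma$, the three equations
\eqref{system} follow from $e^*\delta\omega=0$, $e^*i_W\delta\omega=0$ and
\eqref{gamma}, respectively. Conversely, \eqref{system} gives
$\sigma_\omega=\sigma$. Since $\tar\circ m=\tar\circ p_1$, it also shows that
$e^*$, $i_W$ and $\Lie_W$ kill $\delta\omega$, so $\delta\omega=0$. Finally,
$\gamma$ is closed, $i_{u^r}\gamma=0$ and $\epsilon^*\gamma=0$, so $\gamma=0$.
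\end{proof}

\begin{corollary}[\cite{BCWZ}]
If $\G$ is $\sour$-simply-connected, then $\omega\mapsto\sigma_\omega$ is a
bijection from multiplicative, relatively $\phi$-closed 2-forms on $\G$ onto IM
2-forms relative to $\phi$.
\end{corollary}

\begin{proof}
Applying $i_{[u,v]^r}=[\Lie_{u^r},i_{v^r}]$ to a solution of \eqref{system}
gives \eqref{A}. By Lemmas~\ref{lem:A} and~\ref{lem:system}, the map is well
defined and injective. It remains to solve \eqref{system} for a given IM 2-form
$\sigma$. Set
\[
E=\{(\beta,c)\in\wedge^2T^*\G\times\mathbb R\;:\;
i_{u^r}\beta=c\,\tar^*\sigma(u)\ \text{ for all }u\}.
\]
The elements with $c=0$ form the bundle $\sour^*\wedge^2T^*M$. Each fibre also
contains an element with $c=1$, because $\SP{\tar^*\sigma(u),v^r}$ is skew in
$u,v$ by \eqref{IM1}. So $E$ has constant rank and is a vector bundle over
$\G$, and $(\beta,c)\mapsto(\epsilon^*\beta,c)$ identifies $E|_M$ with
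$\wedge^2T^*M\times\mathbb R$. On sections of $E$, define the following variant
of the Bott connection:
\[
\nabla_u(\beta,c)=(\Lie_{u^r}\beta-c\,\tar^*Du,\ u^rc).
\]
The result lies in $E$, since \eqref{A} gives
\[
i_{v^r}\Lie_{u^r}\beta
=\Lie_{u^r}\big(c\,\tar^*\sigma(v)\big)-c\,\tar^*\sigma([u,v])
=(u^rc)\,\tar^*\sigma(v)+c\,\tar^*i_vDu .
\]
The Leibniz rule in $(\beta,c)$ is clear. We have
$\nabla_{fu}=(\tar^*f)\nabla_u$, because the extra terms
$\tar^*\dd f\wedge i_{u^r}\beta$ and $c\,\tar^*(\dd f\wedge\sigma(u))$ cancel.
Hence $\nabla$ is a linear connection along the $\sour$-fibres. It is flat by
\eqref{B}:
\[
\big([\nabla_u,\nabla_v]-\nabla_{[u,v]}\big)(\beta,c)
=\big(c\,\tar^*(D[u,v]-\Lie_uDv+\Lie_vDu),\ 0\big)=0.
\]

Take the section of $E|_M$ with $\epsilon^*\beta=0$ and $c=1$. The
$\sour$-fibres are connected and simply connected, so parallel transport
extends it to a section of $E$ that is parallel on each fibre. Its second
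component is constant along the fibres, so it has the form $(\omega,1)$.

This section is smooth. Indeed, take a chart $N\times B$ in which $\sour$ is
the projection to $N$ and $B$ is a ball. There the section is recovered from
any slice $N\times\{b\}$ by solving linear ODEs with smooth parameters. So the
points near which it is smooth form an open and closed subset of each fibre,
and this subset contains the unit. By construction, $\omega$ solves
\eqref{system}.
\end{proof}

\end{document}
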